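\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\vu}{\mathbf u}
\newcommand{\vh}{\mathbf h}
\newcommand{\hh}{\hat{\mathbf h}}
\newcommand{\hJ}{\hat{\mathbf J}}
\newcommand{\vz}{\mathbf z}
\newcommand{\vm}{\mathbf m}
\newcommand{\vw}{\mathbf w}
\newcommand{\ve}{\mathbf e}
\newcommand{\vN}{\mathbf N}
\newcommand{\vV}{\mathbf V}
\newcommand{\vG}{\mathbf G}
\newcommand{\vQ}{\mathbf Q}
\newcommand{\vX}{\mathbf X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
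\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The plasma-vacuum interface problem]{A short proof of well-posedness of the incompressible plasma-vacuum interface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun, Wang and Zhang that the plasma-vacuum interface problem for ideal incompressible MHD is locally well-posed in $H^s$, $s\ge3$, when the two magnetic fields are non-collinear on the interface. A reflection of the vacuum pressure replaces the paradifferential analysis of Dirichlet-Neumann operators. Transporting the Els\"asser fields modulo gradients removes the need to solve for vorticity and current and to recover the fields from them.
\end{abstract}

\maketitle

\section{Introduction}

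\subsection{Presentation of the problem}

A plasma can be held away from a wall by the magnetic field in a surrounding vacuum, and the surface between the two regions is then a free boundary. We study this situation for an ideal incompressible plasma, in the geometry of \cite{SWZ2}. Let $\Om=\T^2\times(-1,1)$, with walls $\Gamma^\pm=\T^2\times\{\pm1\}$. For a height function $f(t,x')$, $x'=(x_1,x_2)$, put
\[
\Gamma_f=\{x_3=f\},\qquad \Om_f^\pm=\{x\in\Om:\ \pm(x_3-f)>0\},\qquad \vN=(-\p_1f,-\p_2f,1).
\]
The velocity $\vu$, magnetic field $\vh$ and total pressure $p$ of the plasma obey
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\vu+\vu\cdot\na\vu-\vh\cdot\na\vh+\na p=0,\\
&\p_t\vh+\vu\cdot\na\vh-\vh\cdot\na\vu=0,\qquad \dv\vu=\dv\vh=0
\end{aligned}\right.\qquad\text{in }\Om_f^-.
\end{equation}
The vacuum field $\hh$ is driven by a given current $\hJ$ on the upper wall:
\begin{equation}\label{vac}
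\dv\hh=0,\ \ \curl\hh=0\ \text{ in }\Om_f^+,\qquad \hh\cdot\vN=0\ \text{ on }\Gamma_f,\qquad \hh\times\ve_3=\hJ\ \text{ on }\Gamma^+.
\end{equation}
The remaining boundary conditions are
\begin{equation}\label{bc}
\p_tf=\vu\cdot\vN,\quad \vh\cdot\vN=0,\quad p=\tfrac12|\hh|^2\ \text{ on }\Gamma_f,\qquad u_3=h_3=0\ \text{ on }\Gamma^-.
\end{equation}
We prescribe
\begin{equation}\label{data}
(f,\vu,\vh)|_{t=0}=(f_0,\vu_0,\vh_0),
\end{equation}
subject to the compatibility conditions
\begin{gather}
\dv\vu_0=\dv\vh_0=0\text{ in }\Om^-_{f_0},\quad \vh_0\cdot\vN=0\text{ on }\Gamma_{f_0},\quad u_{0,3}=h_{0,3}=0\text{ on }\Gamma^-,\label{comp1}\\
\p_1\hat J_1+\p_2\hat J_2=0,\qquad \hat J_3=0.\label{comp2}
\end{gather}
The initial vacuum field $\hh_0$ is the solution of \eqref{vac} at $t=0$. The pressure of a solution is understood to lie in $L^1(0,T;H^1(\Om_f^-))$, so that its trace in \eqref{bc} is defined.

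\subsection{Backgrounds}

Two stability mechanisms are known for this problem in the absence of surface tension. One is the Taylor sign condition on the pressure. Under that condition and with $\hh=0$, see \cite{HL} for a priori estimates, \cite{GW} for existence, and \cite{IPTT,HY} for results at low regularity.

The other is Trakhinin's condition \cite{Tra} that $\vh\times\hh\neq0$ on $\Gamma_f$. It was used by Secchi and Trakhinin \cite{ST} for compressible plasmas, and by Morando, Trakhinin and Trebeschi \cite{MTT} for the linearized incompressible problem. Sun, Wang and Zhang \cite{SWZ2} solved the nonlinear problem \eqref{mhd}--\eqref{data}, building on their work \cite{SWZ1} on current-vortex sheets. Gu \cite{Gu} treated axially symmetric flows. Liu and Xin \cite{LX} allowed interfaces that are not graphs, for fields in $H^{3k/2}$ with $k\ge3$. They study the evolution of the mean curvature, following the geometric approach of Shatah and Zeng.

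The proof in \cite{SWZ2} couples a wave equation for $f$ to evolution equations for the vorticity, the current and four boundary averages. It relies on two substantial results of \cite{SWZ1}. The first is a bound for the difference of the two Dirichlet-Neumann operators, obtained by paralinearization. The second is the solvability of div-curl systems with compatibility conditions in a domain with Sobolev boundary. We use neither.

\subsection{Main result}

As $\vh$ and $\hh$ are tangent to $\Gamma_f$, we have $\vh\times\hh=(h_1\hat h_2-h_2\hat h_1)\vN$ there. Non-collinearity therefore amounts to the positivity of
\[
\Lambda(\vh,\hh)=\inf_{\Gamma_f}\ \inf_{\xi_1^2+\xi_2^2=1}\Big[(h_1\xi_1+h_2\xi_2)^2+(\hat h_1\xi_1+\hat h_2\xi_2)^2\Big].
\]
We reprove the main theorem of \cite{SWZ2}, with the same hypotheses and conclusions.

\begin{theorem}\label{main}
Fix an integer $s\ge3$ and constants $c_0\in(0,\frac12)$, $c_1>0$. Suppose that $f_0\in H^{s+\frac12}(\T^2)$, $\vu_0,\vh_0\in H^s(\Om_{f_0}^-)$ and
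\[
\hJ\in C([0,T_0];H^{s-\frac12}(\T^2)),\qquad \p_t\hJ\in C([0,T_0];H^{s-\frac32}(\T^2))
\]
satisfy \eqref{comp1}, \eqref{comp2}, $|f_0|\le1-2c_0$ and $\Lambda(\vh_0,\hh_0)\ge2c_1$. Then, for some $T\in(0,T_0)$, problem \eqref{mhd}--\eqref{data} has exactly one solution on $[0,T]$ with
\begin{equation}\label{class}
f\in L^\infty(0,T;H^{s+\frac12}),\quad \vu,\vh\in L^\infty(0,T;H^s(\Om_f^-)),\quad \hh\in L^\infty(0,T;H^s(\Om_f^+)).
\end{equation}
This solution satisfies $|f|\le1-c_0$ and $\Lambda(\vh,\hh)\ge c_1$ on $[0,T]$.
\end{theorem}

From \cite{SWZ1,SWZ2} we keep the wave equation for $f$, its energy, and the plan of coupling it to transport equations in the plasma. The simplification comes from two devices.

The first concerns the source of the wave equation, which is $-\vN\cdot(\na p+\na\hat p)$ with $\hat p=\frac12|\hh|^2$. Each of the two terms is one derivative too rough. We reflect $\hat p$ across the interface and subtract it from $p$. The difference vanishes on the interface, so ordinary elliptic regularity gives it the missing derivative. Its normal derivative is the sum in question.

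The second concerns the Els\"asser fields $\vz^\pm=\vu\pm\vh$ \cite{El}. We pull them back to a flat strip as one-forms and transport them only up to gradients. The new unknowns satisfy no constraints, and the fields are recovered from a scalar Neumann problem. The error in the original equations is then a gradient, and it vanishes by uniqueness for the Neumann problem.

Working modulo gradients is the idea of the impulse formulation of the Euler equations, due to Kuz'min \cite{Ku} and Oseledets \cite{Os}. Our handling of the Leray projection is the usual one for the Euler equations in a fixed domain; compare \cite{KL}. The coordinates are a variant of the regularizing maps of Lannes \cite{La}, and the iteration follows Kato \cite{Ka}. We take for granted only textbook facts: Sobolev product, trace and extension theorems, and the linear elliptic and hyperbolic theory with smooth coefficients.

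Section \ref{s2} sets up the coordinates and the elliptic estimate. Section \ref{s3} derives the reduced system, whose sources are estimated in Section \ref{s4}. Sections \ref{s5} and \ref{s6} solve that system, and Section \ref{s7} deduces Theorem \ref{main}.

\section{Normal coordinates and elliptic estimates}\label{s2}

Let $S=\T^2\times(-1,0)$, $\hat S=\T^2\times(0,1)$ and $\Sigma=\T^2\times\{0\}$, with coordinates $y=(y',y_3)$. Repeated indices $i,j$ are summed over $1,2$, and repeated indices $l,n$ over $1,2,3$. A \emph{gradient} always means the gradient of a function periodic in $y'$.

In dimension $d$, multiplication maps $H^a\times H^b$ to $H^c$ if $a,b\ge c\ge0$ and $a+b-c>d/2$. With the Leibniz rule and $s-1>\frac32$, this gives on $S$ or $\hat S$
\begin{equation}\label{comm}
\|[\p^\alpha,a]v\|_{L^2}\le C\|a\|_{H^s}\|v\|_{H^{k-1}},\qquad 1\le|\alpha|\le k\le s.
\end{equation}

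\subsection{The coordinates}

Fix an even smooth function $\chi:[-1,1]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $\pm1$, with $|\chi'|\le1+c_0$. For $\eps>0$ let $\lambda(y_3)=\eps\tanh(y_3/\eps)$, and define
\[
F=e^{\eps y_3^2\Delta'}f,\qquad \cT f=\chi(y_3)\big(-\lambda(y_3)\na'F,\ F\big),\qquad \Phi(y)=y+\cT f(y).
\]
The symbols of $f\mapsto F$ and $f\mapsto y_3\na'F$ are Schwartz functions of $y_3|\xi|$, up to the factor $\xi/|\xi|$, and $\lambda/y_3$ is smooth. By Plancherel's theorem, $\cT$ is bounded from $H^{k-\frac12}(\T^2)$ to $H^k(\Om)$ for every integer $k\ge1$. The map $\Phi$ is the identity near $\Gamma^\pm$, and
\begin{equation}\label{normal}
\Phi=(y',f(y')),\qquad \p_3\Phi=\vN\qquad\text{on }\Sigma.
\end{equation}
Let $E=(\p_n\Phi_l)$ be its Jacobian matrix, and $\rho=\det E$.

\begin{lemma}\label{coord}
There are $\eps,\delta>0$ with the following property. If $\|f-f_0\|_{H^{s-\frac12}}\le\delta$, then $|f|\le1-c_0$, $\rho\ge c_0$, and $\Phi$ is a $C^1$ diffeomorphism of $\overline\Om$ taking $S$ to $\Om_f^-$ and $\hat S$ to $\Om_f^+$.
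\end{lemma}

\begin{proof}
First let $f=f_0$, which belongs to $C^2$. The heat kernel bounds give $|F|\le1-2c_0$, $\|F(\cdot,y_3)\|_{C^2}\le C$, $|\p_3F|\le C\eps$ and $|\p_3\na'F|\le C\sqrt\eps$. Since $|\lambda|\le\eps$ and $0\le\lambda'\le1$,
\[
E=\begin{pmatrix}I&-\chi\lambda'\na'F\\ \chi(\na'F)^T&1+\chi'F\end{pmatrix}+O(\eps),\qquad
\rho=1+\chi'F+\chi^2\lambda'|\na'F|^2+O(\eps).
\]
Here $1+\chi'F\ge c_0+2c_0^2$. Write $\Phi'=(\Phi_1,\Phi_2)$ and fix $\eps$ so small that $\rho>c_0$ and $|\na'\Phi'-I|<\frac12$ on $\overline\Om$. Because $H^s(\Om)\subset C^1(\overline\Om)$, these inequalities and $|f|\le1-c_0$ hold for all $f$ as in the lemma, if $\delta$ is small.

For each $y_3$, the map $y'\mapsto\Phi'(y',y_3)$ is then a diffeomorphism of $\T^2$. So each set $\{\Phi'=x'\}$ is a curve parametrized by $y_3$. Along it, $\Phi_3$ has derivative $\rho/\det\na'\Phi'>0$ and takes the values $-1,f(x'),1$ at $y_3=-1,0,1$.
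\end{proof}

From now on $\eps$ and $\delta$ are fixed, $f\in H^{s+\frac12}$ is as in the lemma, and we identify a function on $\Om_f^\pm$ with its composition with $\Phi$. Derivatives in the physical variables carry the subscript $x$, so $\na_x=E^{-T}\na$. Since $E^{\pm1}\in H^s$, the identification preserves $H^k$ for $k\le s$. With the positive definite matrix $A=\rho E^{-1}E^{-T}$, we have
\[
\rho\dv_x\vz=\dv(\rho E^{-1}\vz),\qquad \rho\Delta_xv=\dv(A\na v).
\]
By \eqref{normal}, $\p_1\Phi\times\p_2\Phi=\vN=\p_3\Phi$ on $\Sigma$. Hence
\begin{equation}\label{onSigma}
(\rho E^{-1}\vz)_3=\vN\cdot\vz,\qquad (A\na v)_3=\vN\cdot\na_xv,\qquad A_{13}=A_{23}=0\qquad\text{on }\Sigma.
\end{equation}

\subsection{The elliptic estimate}

On $S$ or $\hat S$, consider
\begin{equation}\label{ell}
\dv(A\na v+\vX)=g,
\end{equation}
with one of the conditions $v=a$ or $(A\na v+\vX)_3=b$ on each boundary component. If both conditions are of the second kind, we assume that the data are consistent with the divergence theorem, and we normalize $v$ to have mean zero.

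\begin{lemma}\label{elllem}
Let $A\in H^s$ be any symmetric matrix with $A\ge\kappa I$, $\kappa>0$, and let $1\le k\le s$ be an integer. Problem \eqref{ell} has a unique weak solution in $H^1$, and
\[
\|v\|_{H^{k+1}}\le C(\kappa,\|A\|_{H^s})\big(\|\vX\|_{H^k}+\|g\|_{H^{k-1}}+\|a\|_{H^{k+\frac12}}+\|b\|_{H^{k-\frac12}}\big).
\]
\end{lemma}

\begin{proof}
Absorbing extensions of $a$ and $b$ into $\vX$ and $g$, we may take $a=b=0$. The Lax--Milgram theorem gives existence, uniqueness and the $H^1$ bound. By approximation we may take $A,\vX,g$, and hence $v$, to be smooth.

Apply a horizontal derivative $\p^\alpha$ of order $k$ to \eqref{ell}, test with $\p^\alpha v$, and use \eqref{comm}. This gives
\[
\|\na\p^\alpha v\|_{L^2}\le C\big(\|v\|_{H^k}+\|\vX\|_{H^k}+\|g\|_{H^{k-1}}\big).
\]
Next apply any derivative $\p^\beta$ of order $k-1$ to \eqref{ell}. This expresses $A_{33}\p_3^2\p^\beta v$ through derivatives of $v$ with fewer factors $\p_3$, up to terms bounded by the same right side. Induction on the number of factors $\p_3$, and then on $k$, finishes the proof.
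\end{proof}

Let $\PP$ be the orthogonal projection of $L^2(S)^3$ whose kernel is the space of gradients. Thus $\dv\PP\vX=0$ in $S$ and $(\PP\vX)_3=0$ on $\p S$. By Lemma \ref{elllem} with $A=I$, $\PP$ is bounded on $H^k$ for $k\le s$.

\subsection{Bounds and differences}

The unknown of the reduced system will be
\[
U=(f,\theta,\vm^+,\vm^-)\in Y^s,\qquad Y^k=H^{k+\frac12}(\T^2)\times H^{k-\frac12}(\T^2)\times H^k(S)^3\times H^k(S)^3.
\]
Let $\|U\|_k$ be the sum of the four norms. We consider pairs $(U,\hJ)\in Y^s\times H^{s-\frac12}$ with $\|f-f_0\|_{H^{s-\frac12}}\le\delta$ and with $\hJ$ satisfying \eqref{comp2}. The following notation lets us prove each bound and the corresponding difference estimate at once.

\begin{definition}\label{defH}
Let $q$ be a function on $S$, $\hat S$ or $\T^2$ which is determined by $(U,\hJ)$. We write $q\in\cH^r$ if, on each bounded subset of $Y^s\times H^{s-\frac12}$, there is a constant $C$ such that
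\[
\|q\|_{H^r}\le C,\qquad \|q^{(1)}-q^{(2)}\|_{H^{r-1}}\le C\big(\|U^{(1)}-U^{(2)}\|_{s-1}+\|\hJ^{(1)}-\hJ^{(2)}\|_{H^{s-\frac32}}\big).
\]
\end{definition}

For $r\ge2$ the product rule shows that $\cH^r$ is an algebra, and that it contains the reciprocal of any element with a uniform positive lower bound. Derivatives, traces and $\PP$ act on these classes as they do on Sobolev spaces. In particular
\[
E,\ E^{-1},\ \rho,\ A,\ \cT\theta\in\cH^s.
\]
Lemma \ref{elllem} carries over as well. For $A\in\cH^s$ uniformly positive and $2\le k\le s$,
\begin{equation}\label{rule}
\vX\in\cH^k,\quad g\in\cH^{k-1},\quad a\in\cH^{k+\frac12},\quad b\in\cH^{k-\frac12}\quad\Longrightarrow\quad v\in\cH^{k+1}.
\end{equation}
Indeed, $v^{(1)}-v^{(2)}$ solves \eqref{ell} with matrix $A^{(1)}$, with the differences of the data, and with $(A^{(1)}-A^{(2)})\na v^{(2)}$ added to $\vX$. The $H^{k-1}$ norm of this extra term is at most $C\|A^{(1)}-A^{(2)}\|_{H^{s-1}}$, so the lemma applies with $k-1$ in place of $k$.

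\section{Reformulation of the problem}\label{s3}

\subsection{Recovering the fields and the pressure}\label{s31}

At a fixed time, we associate the following quantities with $(U,\hJ)$.

\smallskip
\emph{The plasma fields.} Let $\mu=\int_{\T^2}\theta\big/\int_S\rho$. Define $\vz^\pm$ by
\begin{equation}\label{z}
\begin{gathered}
E^T\vz^\pm=\vm^\pm+\na\phi^\pm,\qquad \dv_x\vz^\pm=\mu\quad\text{in }S,\\
\vN\cdot\vz^\pm=\theta\ \text{ on }\Sigma,\qquad z_3^\pm=0\ \text{ on }\Gamma^-.
\end{gathered}
\end{equation}
This is the Neumann problem \eqref{ell} for $\phi^\pm$, with $\vX=A\vm^\pm$ and $g=\mu\rho$. The choice of $\mu$ makes it solvable. By \eqref{rule}, $\phi^\pm\in\cH^{s+1}$ and $\vz^\pm\in\cH^s$. Put
\[
\vu=\tfrac12(\vz^++\vz^-),\qquad \vh=\tfrac12(\vz^+-\vz^-),\qquad \vV^\pm=E^{-1}(\vz^\pm-\cT\theta)\in\cH^s.
\]
Since $\cT\theta=\theta\ve_3$ on $\Sigma$, \eqref{onSigma} and \eqref{z} show that $V_3^\pm=0$ on $\p S$.

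Conversely, suppose we are given $f$ and fields $\vu,\vh\in H^s$ that satisfy the constraints in \eqref{comp1} on $\Om_f^-$. Set
\begin{equation}\label{lift}
\theta=\vu\cdot\vN|_\Sigma,\qquad \vm^\pm=\PP\big(E^T(\vu\pm\vh)\big).
\end{equation}
Then $\mu=0$ by the divergence theorem. By uniqueness, \eqref{z} gives back $\vz^\pm=\vu\pm\vh$.

\smallskip
\emph{The vacuum field.} By \eqref{comp2} we can write $(-\hat J_2,\hat J_1)=\mathbf c+\na'\psi_+$, with $\mathbf c$ a constant vector and $\psi_+\in\cH^{s+\frac12}$ of mean zero. Solve
\[
\Delta_x\psi=0\ \text{ in }\hat S,\qquad \vN\cdot\na_x\psi=\mathbf c\cdot\na'f\ \text{ on }\Sigma,\qquad \psi=\psi_+\ \text{ on }\Gamma^+.
\]
Then $\hh=(\mathbf c,0)+\na_x\psi$ solves \eqref{vac}, and $\hh\in\cH^s$ by \eqref{rule}. There is no other solution. The difference of two solutions is curl free with zero tangential part on $\Gamma^+$, so it is the gradient of a periodic function vanishing on $\Gamma^+$, and this function solves the homogeneous problem.

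\smallskip
\emph{The pressures.} Let $\hat p=\frac12|\hh|^2$, so that $\Delta_x\hat p=|\na_x\hh|^2$. Define $p$ by
\begin{equation}\label{p}
\Delta_xp=-\p_{x_l}z_n^+\,\p_{x_n}z_l^-\ \text{ in }S,\qquad p=\hat p\ \text{ on }\Sigma,\qquad \p_3p=0\ \text{ on }\Gamma^-.
\end{equation}
Using \eqref{rule} with $k=s-1$, we obtain
\begin{equation}\label{preg}
p,\ \hat p\in\cH^s,\qquad \Delta_xp,\ \Delta_x\hat p\in\cH^{s-1}.
\end{equation}

\subsection{The evolution equations}

Introduce the operators
\[
D^\pm=\p_t+\vV^\pm\cdot\na\ \text{ on }S,\qquad
\cL=\p_t^2+2u_i\p_i\p_t+(u_iu_j-h_ih_j-\hat h_i\hat h_j)\p_i\p_j\ \text{ on }\Sigma,
\]
and the sources
\begin{gather*}
\fg=-\vN\cdot(\na_xp+\na_x\hat p)|_\Sigma,\\
\vG^\pm=\PP\vQ^\pm+(I-\PP)\big(\vV^\mp\cdot\na\PP\vm^\pm\big),\qquad \vQ^\pm=z_l^\pm\na z_l^\mp-m_l^\pm\na V_l^\mp.
\end{gather*}
The reduced system is
\begin{equation}\label{red}
\p_tf=\theta,\qquad \cL f=\fg,\qquad D^\mp\vm^\pm=\vG^\pm.
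\end{equation}
Its initial value $U_0\in Y^s$ is obtained from $(f_0,\vu_0,\vh_0)$ by \eqref{lift}.

Call a path $U(t)$ \emph{admissible} if it is bounded in $Y^s$, Lipschitz in $Y^{s-1}$, and satisfies $\|f(t)-f_0\|_{H^{s-\frac12}}\le\delta$. By Definition \ref{defH} and the hypothesis on $\hJ$, any quantity in $\cH^r$ is bounded in $H^r$ and Lipschitz in $H^{r-1}$ along such a path. This justifies the computations below.

If $\p_tf=\theta$, then $D^\pm\Phi=\cT\theta+E\vV^\pm=\vz^\pm$. So $D^\pm$ is the operator $\p_t+\vz^\pm\cdot\na_x$ of the physical variables, and on $\Sigma$ it equals $\p_t+z_i^\pm\p_i$. The sum and the difference of the two evolution equations in \eqref{mhd} thus state that the fields
\[
\vw^\pm=D^\mp\vz^\pm+\na_xp
\]
vanish.

\begin{proposition}\label{resid}
Along any admissible path with $\p_tf=\theta$,
\begin{gather}
\PP(E^T\vw^\pm)=\PP(D^\mp\vm^\pm-\vG^\pm),\label{r1}\\
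\dv_x\vw^\pm=\mu'(t)\ \text{ in }S,\qquad \vN\cdot\vw^\pm=\cL f-\fg\ \text{ on }\Sigma,\qquad w_3^\pm=0\ \text{ on }\Gamma^-.\label{r2}
\end{gather}
\end{proposition}

\begin{proof}
For any function $v$ we have $D^\mp\na v=\na D^\mp v-\p_nv\,\na V_n^\mp$. Apply $D^\mp$ to $z_l^\pm\na\Phi_l=\vm^\pm+\na\phi^\pm$, and use this formula for $v=\Phi_l$ and $v=\phi^\pm$. The result is
\[
E^TD^\mp\vz^\pm=D^\mp\vm^\pm-\vQ^\pm+\na D^\mp\phi^\pm.
\]
As $E^T\na_xp=\na p$ and $\PP\vG^\pm=\PP\vQ^\pm$, this proves \eqref{r1}.

The first and third identities in \eqref{r2} follow directly from \eqref{z} and \eqref{p}. On $\Sigma$, apply $\p_t+z_j^\mp\p_j$ to $z_3^\pm=\p_tf+z_i^\pm\p_if$. This gives
\[
\vN\cdot D^\mp\vz^\pm=\p_t^2f+2u_i\p_i\p_tf+(u_iu_j-h_ih_j)\p_i\p_jf.
\]
Likewise apply $\hat h_j\p_j$ to $\hat h_3=\hat h_i\p_if$. Since $\hh$ is curl free and tangent to the interface,
\[
\vN\cdot\na_x\hat p=\vN\cdot(\hh\cdot\na_x\hh)=\hat h_i\hat h_j\p_i\p_jf.
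\]
The second identity follows from these two formulas and the definition of $\fg$.
\end{proof}

\section{Estimates of the source terms}\label{s4}

Counting derivatives gives only $\fg\in\cH^{s-\frac32}$ and $\vG^\pm\in\cH^{s-1}$. We show that both are better by one derivative.

\begin{proposition}\label{gain1}
$\fg\in\cH^{s-\frac12}$.
\end{proposition}

\begin{proof}
Let $R=\operatorname{diag}(1,1,-1)$. For $y\in S$ put
\[
\tilde p(y)=\chi(y_3)\,\hat p(Ry),\qquad \tilde A(y)=RA(Ry)R.
\]
Then $\tilde p$ vanishes near $\Gamma^-$. By \eqref{preg}, $\tilde p\in\cH^s$ and $\tilde g:=\dv(\tilde A\na\tilde p)\in\cH^{s-1}$. By \eqref{onSigma},
\begin{equation}\label{match}
\tilde A=A,\qquad \tilde p=p,\qquad \big(A\na(p-\tilde p)\big)_3=-\fg\qquad\text{on }\Sigma.
\end{equation}

The function $y_3\tilde p$ vanishes on $\p S$, and
\[
\dv\big(\tilde A\na(y_3\tilde p)\big)=y_3\tilde g+2\tilde A_{3l}\p_l\tilde p+(\p_l\tilde A_{l3})\tilde p\in\cH^{s-1}.
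\]
Hence $y_3\tilde p\in\cH^{s+1}$ by \eqref{rule}, and so $y_3\na^2\tilde p\in\cH^{s-1}$.

The matrix $B=A-\tilde A\in\cH^s$ vanishes on $\Sigma$. Therefore
\[
\frac B{y_3}=\int_0^1(\p_3B)(y',\tau y_3)\,d\tau\in\cH^{s-1},
\]
because the substitution $y_3\mapsto\tau y_3$ has norm at most $\tau^{-1/2}$ on each $H^k(S)$. (This is Hardy's inequality.) Since $\cH^{s-1}$ is an algebra,
\[
\dv(A\na\tilde p)=\tilde g+(\p_lB_{ln})\p_n\tilde p+\frac{B_{ln}}{y_3}\,\big(y_3\p_l\p_n\tilde p\big)\in\cH^{s-1}.
\]

Thus $\dv(A\na(p-\tilde p))\in\cH^{s-1}$, while $p-\tilde p$ has zero Dirichlet data on $\Sigma$ and zero Neumann data on $\Gamma^-$. By \eqref{rule}, $p-\tilde p\in\cH^{s+1}$. The claim now follows from \eqref{match} and the trace theorem.
\end{proof}

\begin{proposition}\label{gain2}
$\vG^\pm\in\cH^s$.
\end{proposition}

\begin{proof}
If $\vX\in H^1(S)$ and $X_3=0$ on $\p S$, integration by parts gives $\|\na\vX\|_{L^2}^2=\|\dv\vX\|_{L^2}^2+\|\curl\vX\|_{L^2}^2$. Apply this to horizontal difference quotients, and note that $\p_3\vX$ is a linear combination of $\dv\vX$, $\curl\vX$ and horizontal derivatives. We obtain
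\begin{equation}\label{dc}
\|\vX\|_{H^k}\le C\big(\|\dv\vX\|_{H^{k-1}}+\|\curl\vX\|_{H^{k-1}}+\|\vX\|_{L^2}\big),\qquad k\ge1.
\end{equation}
Put $\mathbf v=\PP\vm^\pm$. We have $\dv\mathbf v=0$ in $S$ and $v_3=V_3^\mp=0$ on $\p S$. Hence $G_3^\pm=\vV^\mp\cdot\na v_3=0$ on $\p S$, and
\[
\dv\vG^\pm=\p_lV_n^\mp\,\p_nv_l,\qquad \curl\vG^\pm=\na z_l^\pm\times\na z_l^\mp-\na m_l^\pm\times\na V_l^\mp.
\]
Both right sides lie in $\cH^{s-1}$, as does $\vG^\pm$. Now use \eqref{dc} with $k=s$ for the bound, and with $k=s-1$ for differences.
\end{proof}

\section{Uniform estimates for the linearized system}\label{s5}

In this section the coefficients of $\cL$ and $D^\pm$ are given on $[0,T]$. We assume that $V_3^\pm=0$ on $\p S$ and that, at each time,
\begin{equation}\label{hyp}
\begin{gathered}
\|(\vu,\vh,\hh)\|_{L^\infty(\Sigma)}\le L_0,\qquad \Lambda(\vh,\hh)\ge c_1,\\
\|\vV^\pm\|_{H^s(S)}+\|(\vu,\vh,\hh)\|_{H^{s-\frac12}(\Sigma)}+\|\p_t(\vu,\vh,\hh)\|_{L^\infty(\Sigma)}\le L_1.
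\end{gathered}
\end{equation}
For given sources, we consider the linear system for $\bar U=(\bar f,\bar\theta,\bar\vm^+,\bar\vm^-)$:
\begin{equation}\label{lin}
\p_t\bar f=\bar\theta,\qquad \cL\bar f=\fg,\qquad D^\mp\bar\vm^\pm=\vG^\pm.
\end{equation}
Write $K_k(t)=\|\fg\|_{H^{k-\frac12}}+\|\vG^+\|_{H^k}+\|\vG^-\|_{H^k}$.

\begin{proposition}\label{linprop}
There are constants $C_0=C_0(c_1,L_0)$ and $C_1=C_1(c_1,L_1)$ such that, if $K_{s-1}$ is bounded, every solution $\bar U\in L^\infty(0,T;Y^s)$ of \eqref{lin} satisfies
\begin{equation}\label{est}
\|\bar U(t)\|_k\le C_0e^{C_1t}\Big(\|\bar U(0)\|_k+\int_0^tK_k(\tau)\,d\tau\Big)
\end{equation}
with $k=s-1$. If $K_s$ is bounded, then each initial value in $Y^s$ gives a unique such solution, and \eqref{est} also holds with $k=s$.
\end{proposition}

\begin{proof}
We first derive \eqref{est} for a solution in $L^\infty(0,T;Y^{k+1})$, with $k=s-1$ or $k=s$.

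For the transport equations, apply $\p^\alpha$ with $|\alpha|\le k$ and test with $\p^\alpha\bar\vm^\pm$. No boundary term appears, since $V_3^\mp=0$ on $\p S$. By \eqref{comm},
\[
\frac d{dt}\|\bar\vm^\pm\|_{H^k}\le C_1\|\bar\vm^\pm\|_{H^k}+\|\vG^\pm\|_{H^k}.
\]

For the wave equation, let $\sigma=k-\frac12$ and $\eta=\langle\na\rangle^\sigma\bar f$. On $\T^2$ we have
\[
\|[\langle\na\rangle^\sigma,a]v\|_{L^2}\le C\|a\|_{H^{s-\frac12}}\|v\|_{H^{\sigma-1}}.
\]
This follows from $|\langle\xi\rangle^\sigma-\langle\zeta\rangle^\sigma|\le C|\xi-\zeta|\langle\zeta\rangle^{\sigma-1}+C|\xi-\zeta|^\sigma$ and the product rule, because $s-\frac32>1$. Put $D_t=\p_t+u_i\p_i$, $\p_h=h_i\p_i$ and $\p_{\hat h}=\hat h_i\p_i$. Then
\[
\big\|(D_t^2-\p_h^2-\p_{\hat h}^2)\eta\big\|_{L^2}\le\|\fg\|_{H^\sigma}+C_1\big(\|\eta\|_{H^1}+\|\p_t\eta\|_{L^2}\big).
\]
By the first line of \eqref{hyp}, the energy
\[
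e=\int_{\T^2}\big(|D_t\eta|^2+|\p_h\eta|^2+|\p_{\hat h}\eta|^2+\eta^2\big)\,dy'
\]
is equivalent to $\|\bar f\|_{H^{\sigma+1}}^2+\|\bar\theta\|_{H^\sigma}^2$, with constants depending only on $c_1$ and $L_0$. Multiply $(D_t^2-\p_h^2-\p_{\hat h}^2)\eta$ by $D_t\eta$ and integrate by parts. The commutators $[D_t,\p_h]$ and $[D_t,\p_{\hat h}]$ are vector fields with bounded coefficients, so
\[
e'\le C_1e+2\sqrt e\,\|\fg\|_{H^\sigma}.
\]
Gronwall's inequality gives \eqref{est}. The case $k=s-1$ proves the first assertion and uniqueness.

For existence, smooth the coefficients, the sources and the data. We keep $V_3^\pm=0$ on $\p S$ by subtracting the linear interpolant in $y_3$ of its boundary values. The coefficients on $\Sigma$ are Lipschitz, so \eqref{hyp} persists with $2L_0$, $c_1/2$ and $CL_1$. The smoothed wave equation is strictly hyperbolic, and the smoothed transport equations are solved along characteristics. Their smooth solutions satisfy \eqref{est} with $k=s$, and a weak limit is the required solution.
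\end{proof}

\section{Construction and contraction of the iteration map}\label{s6}

Let $L_0=1+\|(\vu_0,\vh_0,\hh_0)\|_{L^\infty(\Sigma)}$ and $M_1=2C_0(c_1,L_0)(1+\|U_0\|_s)$, where we may assume $C_0\ge1$. We shall choose $M_2$, and then $T<T_0$ with $M_2T\le\delta/2$. Let $\cX$ be the set of paths on $[0,T]$ such that
\[
U(0)=U_0,\qquad \|U(t)\|_s\le M_1,\qquad \|U(t)-U(t')\|_{s-1}\le M_2|t-t'|.
\]
These paths are admissible, and satisfy $\|f(t)-f_0\|_{H^{s-\frac12}}\le\delta/2$. By weak compactness of balls in $Y^s$, the set $\cX$ is complete for the distance $\sup_t\|U^{(1)}-U^{(2)}\|_{s-1}$.

Given $U\in\cX$, form the coefficients and sources as in Section \ref{s3}. The traces of $\vu,\vh,\hh$ are Lipschitz in time with values in $H^{s-\frac32}\subset L^\infty$. So \eqref{hyp} holds with $L_1=C(M_1,M_2)$, once $T$ is small in terms of $M_1$ and $M_2$. By Propositions \ref{gain1} and \ref{gain2}, $K_s\le C(M_1)$. We define $\mathcal F(U)=\bar U$ to be the solution of \eqref{lin} with $\bar U(0)=U_0$.

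\begin{proposition}\label{fixed}
For suitable $M_2$ and $T$, the map $\mathcal F$ is a contraction of $\cX$. Its fixed point is the only admissible solution of \eqref{red} with $U(0)=U_0$, on $[0,T]$ or on any shorter interval $[0,T']$.
\end{proposition}

\begin{proof}
For small $T$, estimate \eqref{est} gives
\[
\|\bar U(t)\|_s\le C_0e^{C(M_1,M_2)T}\big(\|U_0\|_s+C(M_1)T\big)\le M_1.
\]
The equations \eqref{lin} then bound $\|\p_t\bar U\|_{s-1}$ by a constant that depends on $M_1$ but not on $M_2$. Take $M_2$ to be this constant. Then $\mathcal F$ maps $\cX$ into itself.

For two paths in $\cX$, the difference $\bar U^{(1)}-\bar U^{(2)}$ solves \eqref{lin} with the coefficients of $U^{(1)}$, zero initial data, and the sources
\begin{gather*}
\fg^{(1)}-\fg^{(2)}-(\cL^{(1)}-\cL^{(2)})\bar f^{(2)},\\
\vG^{\pm(1)}-\vG^{\pm(2)}-(\vV^{\mp(1)}-\vV^{\mp(2)})\cdot\na\bar\vm^{\pm(2)}.
\end{gather*}
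The spaces $H^{s-\frac32}(\T^2)$ and $H^{s-1}(S)$ are algebras. By Definition \ref{defH} and Propositions \ref{gain1} and \ref{gain2}, these sources satisfy $K_{s-1}\le C\|U^{(1)}-U^{(2)}\|_{s-1}$. Hence
\begin{equation}\label{diff}
\|\bar U^{(1)}(t)-\bar U^{(2)}(t)\|_{s-1}\le C\int_0^t\|U^{(1)}-U^{(2)}\|_{s-1}\,d\tau,
\end{equation}
and $\mathcal F$ is a contraction when $CT<1$. Its fixed point solves \eqref{red}.

The proof of \eqref{diff} used \eqref{hyp} only for the first path. So \eqref{diff} also holds, with another constant, when $U^{(1)}=\bar U^{(1)}$ is the fixed point and $U^{(2)}=\bar U^{(2)}$ is any admissible solution of \eqref{red} starting from $U_0$. By Gronwall's inequality they coincide.
\end{proof}

\section{From the limit system to the plasma-vacuum interface system}\label{s7}

We can now prove Theorem \ref{main}.

\smallskip
\textbf{Step 1.} Existence.

Let $U$ be the fixed point, and let $\vu,\vh,\hh,p$ be as in Section \ref{s31}. By \eqref{red} and \eqref{r1}, $E^T\vw^\pm$ is a gradient, that is, $\vw^\pm=\na_x\pi^\pm$. By \eqref{r2}, $\Delta_x\pi^\pm=\mu'(t)$, and $\pi^\pm$ has zero Neumann data on both boundaries. Integration over $\Om_f^-$ gives $\mu'=0$, and then $\vw^\pm=0$. Since $\mu(0)=0$, we also get $\dv_x\vz^\pm=0$. This proves \eqref{mhd}.

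Conditions \eqref{vac}--\eqref{data} and the regularity \eqref{class} hold by construction, and $p\in L^\infty(0,T;H^s)$. The bounds $|f|\le1-c_0$ and $\Lambda\ge c_1$ are contained in Lemma \ref{coord} and \eqref{hyp}.

\smallskip
\textbf{Step 2.} Uniqueness.

Consider any solution in the class \eqref{class}. Its height function is Lipschitz in $H^{s-\frac12}$, because $\p_tf=\vu\cdot\vN$. Let $[0,T']\subset[0,T]$ be the largest interval on which $\|f-f_0\|_{H^{s-\frac12}}\le\delta$. On it, define $U$ by \eqref{lift}. As shown in Section \ref{s31}, the fields recovered from $U$ are the given $\vu,\vh,\hh$.

The same is true of the pressure. Test the momentum equation with $\na_x\zeta$, where $\zeta$ vanishes near the interface. The time derivative drops out, since $\dv_x\vu=0$ and $u_3=0$ on $\Gamma^-$. What remains, together with \eqref{bc}, is the weak form of \eqref{p}.

Thus $p\in L^\infty(0,T';H^s)$ and $\p_t\vz^\pm=-\vV^\mp\cdot\na\vz^\pm-\na_xp\in L^\infty(0,T';H^{s-1})$. It follows from \eqref{lift} that $U$ is admissible. As $\vw^\pm=0$, Proposition \ref{resid} gives $\cL f=\fg$ and $\PP(D^\mp\vm^\pm-\vG^\pm)=0$. Moreover $\vm^\pm=\PP\vm^\pm$, so
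\[
(I-\PP)D^\mp\vm^\pm=(I-\PP)\big(\vV^\mp\cdot\na\PP\vm^\pm\big)=(I-\PP)\vG^\pm.
\]
Hence $U$ solves \eqref{red}, and by Proposition \ref{fixed} it equals the fixed point on $[0,T']$. In particular $\|f(T')-f_0\|_{H^{s-\frac12}}\le\delta/2$, which forces $T'=T$. \qed

\end{document}
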